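\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
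\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\GIT}{/\!\!/}

\begin{document}

\title{The equivariant local/logarithmic correspondence for quasimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simple normal crossings divisor with any number of nef components, we express the torus-equivariant virtual class of local quasimaps as a sum of logarithmic virtual classes over all tangency profiles. The identity holds in genus zero with two markings and, after dividing by Euler classes of the Hodge bundle, in genus one without markings. Its constant term contains the correspondences of Cobos Rabano--Manolache--Shafi, as well as a quasimap form of the van Garrel--Graber--Ruddat conjecture in every rank. We determine exactly for which genera, markings and ranks the identity holds, and we give a closed formula for every two-pointed genus zero logarithmic class. The proofs use the Stein factorisation of the preimage of the divisor.
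\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a smooth projective variety $X$ and a simple normal crossings divisor $D=D_1+\dots+D_r$ with nef components. For $r=1$, van Garrel, Graber and Ruddat \cite{vGGR} identified the virtual count of rational curves meeting $D$ in a single point with the genus zero Gromov--Witten theory of $\cO_X(-D)$, extending work on the plane cubic \cite{Ta,Ga03}. The conjectural versions of this \emph{local/logarithmic correspondence} for $r\geq 2$ \cite{vGGR,TY} are false for stable maps \cite{NR}. Cobos Rabano, Manolache and Shafi \cite{CMS} proved two of them for two-pointed genus zero quasimaps, with the $D_i$ very ample. In the first, all the tangency is concentrated at one marking. In the second, $r=2$ and each marking is maximally tangent to one component.

\subsection{Results}

We show that both theorems are constant terms of one equivariant identity, and we find the exact range of that identity. Let $X=W\GIT G$, $D$ and $\beta$ satisfy Assumption \ref{ass}. In particular the $D_i$ are nef and $d_i=D_i\cdot\beta>0$.

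We impose tangency at the markings $x_1,\dots,x_n$ and also at \emph{light} points, which may collide with each other and with basepoints. Light points can be forgotten in quasimap theory, so they take the place of the tangency points which are forgotten in \cite{vGGR}. A \emph{contact datum} $\alpha=(\alpha_1,\dots,\alpha_r)$ has entries
\[
\alpha_i=(a_{i1},\dots,a_{in}\,|\,\mu^i),\qquad \textstyle\sum_j a_{ij}+|\mu^i|=d_i .
\]
Here $a_{ij}\geq0$ is the contact order with $D_i$ at $x_j$, and the partition $\mu^i$ lists the contact orders at the light points belonging to $D_i$. There is a moduli space with a forgetful morphism
\[
F\colon \cQ^{\log}_{g,\alpha}(X|D,\beta)\to\cQ_{g,n}(X,\beta).
\]
If all the $\mu^i$ are empty, it is the space of logarithmic quasimaps used in \cite{Sh,CMS}.

A \emph{type} is a function $\sigma\colon\{1,\dots,r\}\to\{0,1,\dots,n\}$, and $\alpha$ \emph{has type $\sigma$} if $a_{ij}=0$ for $j\neq\sigma(i)$. So $D_i$ may use the marking $x_{\sigma(i)}$, and uses no marking if $\sigma(i)=0$. Put $\epsilon_i=\min(\sigma(i),1)$. A partition $\mu$ has length $\ell(\mu)$, and $z(\mu)=|\Aut\mu|\prod_l\mu_l$. Let $\TT=\GG_m^r$ scale the fibres of $\oplus_i\cO_X(-D_i)$ with weights $t_i$, let $\EE$ be the Hodge bundle, and write $e_t(V)=\sum_m c_m(V)\,t^{\operatorname{rk}V-m}$. The \emph{equivariant correspondence of type $\sigma$} is the identity
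\begin{multline}\label{star}\tag{$\star$}
\left[\prod_{i=1}^r\frac{(t_i-\ev_{\sigma(i)}^*D_i)^{\epsilon_i}}{e_{t_i}(\EE^\vee)}\cap[\cQ_{g,n}(\oplus_{i=1}^r\cO_X(-D_i),\beta)]^{\vir}_{\TT}\right]_+\\
=\sum_{\alpha\text{ of type }\sigma}\ \prod_{i=1}^r\frac{(-1)^{d_i-\ell(\mu^i)}\,t_i^{\ell(\mu^i)+\epsilon_i-1}}{z(\mu^i)}\cdot F_*[\cQ^{\log}_{g,\alpha}(X|D,\beta)]^{\vir}.
\end{multline}
The bracket means that we expand in the $t_i^{-1}$ and keep the part which is polynomial in all the $t_i$. In genus zero both the bracket and the denominator can be omitted.

\begin{maintheorem}[Theorem \ref{thm:holds}]\label{A}
If $(g,n)=(0,2)$ or $(g,n)=(1,0)$, then \eqref{star} holds for every rank $r$ and every type $\sigma$.
\end{maintheorem}

Exactly one datum of type $\sigma$ contributes to the constant term. It is the datum $\alpha_{\max}$ for which each $D_i$ is met once, at $x_{\sigma(i)}$ if $\sigma(i)\ne0$ and at a light point otherwise. In genus zero we obtain
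\begin{equation}\label{eq:const}
F_*[\cQ^{\log}_{0,\alpha_{\max}}(X|D,\beta)]^{\vir}=\prod_{i=1}^r(-1)^{d_i+1}\prod_{\sigma(i)=0}d_i\prod_{\sigma(i)\neq0}\ev_{\sigma(i)}^*D_i\cap[\cQ_{0,2}(\oplus_{i}\cO_X(-D_i),\beta)]^{\vir}.
\end{equation}
The types $(1,\dots,1)$ and $(1,2)$ give the two correspondences of \cite{CMS}, with very ample weakened to nef. The type $(0,\dots,0)$ gives the quasimap form of \cite[Conjecture 1.4]{vGGR}: the components are met at separate points, and $r$ is arbitrary. In genus one, \eqref{star} has no correction terms, and it computes the maximal tangency class itself rather than its product with $\lambda_1$.

Our second result says how far \eqref{star} extends.

\begin{maintheorem}[Theorems \ref{thm:holds} and \ref{thm:fails}]\label{B}
Fix $g,n$ with $2g-2+n\geq0$, a rank $r\geq1$ and a type $\sigma$. Then \eqref{star} holds for all $(X,D,\beta)$ if and only if one of the following is true:
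\begin{enumerate}[(i)]
\item $2g-2+n=0$;
\item $g=0$ and $r=1$;
\item $g=0$, $n=3$, $r=2$, and $D_1$ and $D_2$ do not use the same marking.
\end{enumerate}
In every other case the constant term of \eqref{star} already fails for a product of projective spaces.
\end{maintheorem}

For types which avoid the value $0$, the constant term involves no light points. So Theorem \ref{B} decides the quasimap version of the Tseng--You conjecture \cite[Conjecture 18]{TY} for every distribution of the components among the markings. In particular it confirms the failure anticipated in \cite[Section 5.2]{CMS} for three or more distinct ordinary contact markings.

In genus zero with two markings we can also compute each logarithmic class separately. Let $\Delta_{i,e}$ be the boundary class of nodes which have $D_i$-degree $e$ on the side of $x_1$, and put
\[
h_{i,m}=\ev_1^*D_i+m\psi_1-\sum_{0\le e<m}(m-e)\Delta_{i,e},\qquad 0\leq m\leq d_i .
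\]

\begin{maintheorem}[Theorem \ref{thm:closed}]\label{C}
For $(g,n)=(0,2)$ and any contact datum $\alpha$,
\[
F_*[\cQ^{\log}_{0,\alpha}(X|D,\beta)]^{\vir}=\prod_{i=1}^r\Big(z(\mu^i)\sum_{S}\prod_{m\notin S}h_{i,m}\Big)\cap[\cQ_{0,2}(X,\beta)]^{\vir}.
\]
In the $i$th factor, $S$ runs over the subsets of $\{0,\dots,d_i\}$ with least element $a_{i1}$ whose successive differences are the parts of $\mu^i$ in some order.
\end{maintheorem}

The classes $-h_{i,1},\dots,-h_{i,d_i-1}$ are Chern roots of the obstruction bundle of $\cO_X(-D_i)$; see Remark \ref{rem:roots}.

\subsection{Motivation}

The local class is a product over the components of $D$, while the logarithmic class in general is not. For stable maps the local class instead matches the orbifold theory \cite{BNTY}, and Nabijou and Ranganathan \cite{NR} compute its difference from the logarithmic class by an algorithm. For smooth $D$ the correspondence has been extended in two other directions. In higher genus it acquires corrections involving the invariants of $D$ \cite{BFGW}, and \cite{CMS} asks whether these can vanish for quasimaps. Beyond maximal contact, Wang and You \cite{WY1,WY2} replace the local theory by the theory of a projective bundle with boundary. Identity \eqref{star} keeps the local geometry, and finds the non-maximal contacts in the lower Chern classes of its obstruction bundle. To our knowledge this is new even for $r=1$.

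\subsection{The role of quasimaps}

We do not use a degeneration formula. For a genus zero quasimap $u\colon C\to[W/G]$, the local obstruction space $H^1(C,u^*\cO(-D))$ is the algebra of functions on $u^{-1}(D)$ modulo constants. These algebras form a finite flat cover of degree $d$ of a universal moduli stack, even where components of $C$ fall into $D$. The class $c_{d-k}$ of such a cover is supported where the fibre has at most $k$ points, that is, where $u^{-1}(D)$ has at most $k$ connected components. A dimension count then reduces the case $r=1$ to symmetric powers of smooth curves. There the computation is a classical one \cite[Chapter VIII]{ACGH}; see \cite{Le,Ra} for its analogues on Hilbert schemes of surfaces and of nodal curves.

For $r>1$ we follow the rank reduction strategy of \cite{NR,CMS}. Our dimension count shows that the only obstacle is branching of the dual graph of $C$. When $2g-2+n=0$, quasimap stability forces $C$ to be smooth, a chain or a cycle, so there is no branching. The genus zero counterexamples are modelled on the conics and quartics of \cite{NR}, and the recursion behind Theorem \ref{C} is a variant of those in \cite{Ga02,BN}.

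\subsection{Future directions}

We do not compute the correction terms outside the range of Theorem \ref{B}. The examples of Section \ref{sec:counter} exhibit two sources for them: branching subcurves inside several of the $D_i$, and subcurves of positive genus inside one of them.

\section{Absolute quasimaps}

We work over $\mathbb C$. Chow groups have rational coefficients, and for Artin stacks they are those of \cite{Kr}. Fix $g,n$ with $2g-2+n\geq0$.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}[(1)]
\item $X=W\GIT_\theta G$ is projective, where $W$ is an affine l.c.i.\ variety, $G$ is reductive, and $W^{ss}=W^s$ is smooth with free $G$-action. Write $\cX=[W/G]$.
\item $D=D_1+\dots+D_r$ has simple normal crossings, and $D_i$ is cut out on $X$ by a section of a line bundle $\cL_i$ on $\cX$.
\item Each $D_i$ is \emph{nef}, in the sense that $\cL_i$ has non-negative degree on every component of every quasimap. Moreover $d_i=\beta(\cL_i)>0$.
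\end{enumerate}
\end{assumption}

\begin{remark}
Conditions (1) and (2) hold in the setting of \cite{Sh,CMS}. A quasimap sends the generic point of each component into $X$, so $D_i$ is nef whenever a power of $\cL_i$ is generated on $X$ by sections defined over $\cX$. This covers the very ample divisors of \cite{CMS}, which come with morphisms $\cX\to[\AAA^{N+1}/\GG_m]$. If $W\setminus W^s$ has codimension at least two, then nefness on $X$ in the usual sense suffices. Indeed sections extend from $X$ to $\cX$ since $W$ is Cohen--Macaulay, so the criterion applies to $\cL_i^{m}\otimes\cL_\theta$ for all $m>0$.
\end{remark}

Let $\cQ=\cQ_{g,n}(X,\beta)$ be the space of stable quasimaps \cite{CKM}, with universal map $u$, and put $L_i=u^*\cL_i$. Every universal curve will have projection $\pi$ and dualising sheaf $\omega$. By (3) we have $H^0(C,L_i^\vee)=0$ on each fibre, and the equivariant local class is
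\[
[\cQ_{g,n}(\oplus_i\cO_X(-D_i),\beta)]^{\vir}_\TT=\prod_i e_{t_i}(\mathbf R^1\pi_*L_i^\vee)\cap[\cQ]^{\vir}.
\]
Define a $K$-theory class of rank $d_i+\epsilon_i-1$ by
\[
\Xi_i=\pi_*\big(L_i\otimes\omega(\epsilon_ix_{\sigma(i)})\big)-\EE .
\]
By Serre duality, $\Xi_i^\vee=\mathbf R^1\pi_*L_i^\vee+\epsilon_i\,x_{\sigma(i)}^*L_i^\vee-\EE^\vee$. The left side of \eqref{star} is therefore
\begin{equation}\label{eq:lhs}
\prod_{i=1}^r\Big(\sum_{k=1-\epsilon_i}^{d_i}(-1)^{d_i-k}\,t_i^{k+\epsilon_i-1}\,c_{d_i-k}(\Xi_i)\Big)\cap[\cQ]^{\vir}.
\end{equation}

\subsection{The universal target}

Let $\fP$ be the stack of $n$-pointed genus $g$ prestable curves $C$ with line bundles $L_1,\dots,L_r$ of degrees $d_1,\dots,d_r$, such that $\omega_C(\sum x_j)$ and all the $L_i$ have non-negative degree on every component. We bound the number of components by a constant large enough for $\cQ$. Then $\fP$ is smooth, irreducible and of finite type. Its stabilisers are affine because $d_1>0$, so it has an intersection product. Curves with $e$ nodes form a locus of codimension $e$.

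Let $\fV\to\fP$ parametrise in addition sections $s_i\in H^0(C,L_i)$. It is open in the stack of prestable maps to $\sA^r$, where $\sA=[\AAA^1/\GG_m]$. Over the open locus where all $H^1(C,L_i)$ vanish, $\fV$ is the total space of $\bigoplus_iE_i$, where $E_i=\pi_*L_i$ has rank $d_i+1-g$. This locus is all of $\fP$ if $g=0$. The same is true if $(g,n)=(1,0)$, since $C$ is then smooth or a cycle of rational curves, and $\omega_C\cong\cO_C$.

The natural morphism $\nu\colon\cQ\to\fV$ has the perfect obstruction theory $(\mathbf R\pi_*u^*T_{\cX/\sA^r})^\vee$, where $T_{\cX/\sA^r}$ is the logarithmic tangent complex of \cite{Sh}. Let $\nu^!$ be the virtual pullback \cite{Ma}. The triangle of tangent complexes of $\cX\to\sA^r$ and functoriality \cite[Theorem 4.8]{Ma} give
\begin{equation}\label{eq:nu}
\nu^![\fV]=[\cQ]^{\vir}
\end{equation}
over the locus where the $H^1(C,L_i)$ vanish. The classes $\Xi_i$ are pulled back from $\fP$.

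\section{Logarithmic quasimaps}

We now add light contact points to the construction of \cite{Sh}. Colliding contact points on a fixed $\PP^1$ also appear in \cite{LS}. We use two facts about the stack $\fM^{\log}(\sA^r)$ of basic logarithmic maps from prestable curves with given contact orders. It is finite over the stack of underlying maps \cite[Section 2]{Sh}. It is also logarithmically smooth \cite[Proposition 1.6.1]{AW}, so it is reduced and the maps from smooth curves not contained in the boundary are dense.

Let $\fV_k$ parametrise a point of $\fV$, a curve $\widetilde C\to C$ obtained by inserting chains of rational curves at nodes and markings, and $k$ labelled \emph{light points} on $\widetilde C$. The light points avoid the nodes and markings but may coincide, and each inserted component contains at least one. As $\fV_{k+1}$ is the universal curve over $\fV_k$, the morphism $\fV_k\to\fV$ is proper and representable. Its base change to $\cQ$ is the space of quasimaps with $k$ light markings of \cite{CK}.

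\begin{definition}\label{def:log}
Let $\alpha$ be a contact datum and $k=\sum_i\ell(\mu^i)$, and label the light points $y^i_l$ by the parts $\mu^i_l$. Consider the closed substack of $\fV_k$ on which each $s_i$ is a section of the subsheaf $L_i'=L_i(-\sum_l\mu^i_ly^i_l)$ on $\widetilde C$. Let $\fV^{\log}_\alpha$ parametrise a point of this substack together with a basic logarithmic enhancement, with contact orders $a_{ij}$ at the markings, of the map $\widetilde C\to\sA^r$ defined by the pairs $(L_i',s_i)$. Put
\[
\cQ^{\log}_{g,\alpha}(X|D,\beta)=\cQ\times_\fV\fV^{\log}_\alpha,\qquad[\cQ^{\log}_{g,\alpha}(X|D,\beta)]^{\vir}=\nu^![\fV^{\log}_\alpha].
\]
\end{definition}

This is a proper Deligne--Mumford stack. For $k=0$ the space and its virtual class are those of \cite{Sh}. When the light points are distinct, the enhancement is the same as an enhancement of $(L_i,s_i)$ with additional contact order $\mu^i_l$ at $y^i_l$.

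Let $\fS\subset\fV$ be the open substack where $C$ is smooth and no $s_i$ is zero. If $\fC$ is the universal smooth $n$-pointed curve, then $\fS$ is the fibre product of the relative symmetric powers $\operatorname{Sym}^{d_i}\fC$. There is a finite morphism from the $k$th fibre power of $\fC$,
\begin{equation}\label{eq:param}
\fC^k\to\fS,\qquad (y^i_l)\mapsto\Big(\sum_ja_{ij}x_j+\sum_l\mu^i_ly^i_l\Big)_{i=1,\dots,r},
\end{equation}
which has degree $\prod_i|\Aut\mu^i|$ onto its image. Let $T_\alpha\subset\fV$ be the closure of the image, and put
\[
\Theta_\alpha=\prod_i|\Aut\mu^i|\cdot[T_\alpha].
\]

\begin{lemma}\label{lem:push}
We have $F_*[\cQ^{\log}_{g,\alpha}(X|D,\beta)]^{\vir}=\nu^!\Theta_\alpha$.
\end{lemma}

\begin{proof}
A contraction of rational chains deforms uniquely with its source, and line bundles trivial on the chains descend along with their sections. So forgetting $C$ is \'etale, and forgetting the light points as well gives a smooth morphism $\fV_\alpha^{\log}\to\fM^{\log}(\sA^r)$. Hence $\fV^{\log}_\alpha$ is reduced, and the locus where $\widetilde C$ is smooth and no $s_i$ is zero is dense. That locus is open in $\fC^k$. Therefore $\fV_\alpha^{\log}$ is integral, and it maps properly onto $T_\alpha$ with degree $\prod_i|\Aut\mu^i|$. Costello's pushforward formula \cite{HW} states that base change along a proper representable generically finite morphism of integral stacks multiplies the pushed-forward virtual class by the degree. This gives the claim.
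\end{proof}

\section{The Chern class formula}\label{sec:chern}

In this section $r=1$, and either $g=0$ or $(g,n)=(1,0)$. We drop the index $i$, so that $\fV$ is the total space of $E=\pi_*L$. If $\epsilon=1$, which forces $g=0$, we write $x=x_{\sigma(1)}$. If $\epsilon=0$, all references to $x$ are to be ignored.

\begin{theorem}\label{thm:chern}
For $1-\epsilon\leq k\leq d$ we have
\[
c_{d-k}(\Xi)=\sum_{\substack{\alpha\text{ of type }\sigma\\ \ell(\mu)=k}}\frac{\Theta_\alpha}{z(\mu)}\qquad\text{in }A^{d-k}(\fV).
\]
\end{theorem}

The proof has two steps. We first bound the dimension of a locus $Y_k$, and then localise the Chern class to it.

\subsection{Dimension estimate}

For $s\in H^0(C,L)$, let $\kappa(s)$ be the number of connected components of the zero locus $Z(s)$ which do not contain $x$. For $k\geq 1-\epsilon$ put
\[
Y_k=\{\kappa\leq k\}\subset\fV.
\]
It contains the zero section. For an irreducible component $v$ of $C$, let $\val(v)$ be the number of branches of nodes on $v$, increased by one if $x\in v$. Let $e(C)$ be the number of nodes, and put
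\[
b(C)=\sum_v\max(\val(v)-2,0).
\]
In genus one $b(C)=0$. If $C$ is nodal of genus zero and its dual tree has $m$ leaves, then
\begin{equation}\label{eq:b}
b(C)=\begin{cases}m-1&\text{if $\epsilon=1$ and $x$ does not lie on a leaf,}\\ m-2&\text{otherwise.}\end{cases}
\end{equation}
If $e(C)=1$ then $b(C)=0$, and if $e(C)\geq2$ then $m\leq e(C)$. Hence
\begin{equation}\label{eq:be}
b(C)<e(C)\qquad\text{for every nodal }C.
\end{equation}

\begin{lemma}\label{lem:dim}
\leavevmode
\begin{enumerate}[(1)]
\item The fibre of $Y_k$ over $(C,L)$ has dimension at most $k+1-g+b(C)$.
\item Suppose $(g,n)=(0,2)$ and $x=x_2$. Then $b(C)=0$, and the sections in this fibre which vanish at $x_1$ form a set of dimension at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may ignore $s=0$. Call a connected component of $Z(s)$ \emph{free} if it is a single smooth point of $C$ other than $x$. Divide the non-zero sections into finitely many constructible sets by recording the components on which $s$ vanishes identically and, on the other components, the orders of vanishing at the nodes, at $x$ and at the free zeros.

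Fix such a set. Suppose there are $f$ free zeros, and that $C\setminus Z(s)$ has $c$ connected components. Once the free zeros are placed, $s$ is determined up to one scalar on each connected component of $C\setminus Z(s)$. So the set has dimension at most $f+c$. For a non-free component $K$ of $Z(s)$, let $q_K$ be the number of branches of $C\setminus Z(s)$ at $K$.

Let $g=0$. Since $C$ is a tree, $c=1+\sum_K(q_K-1)$, summed over the non-free $K$. Put $\delta_K=0$ if $x\in K$ and $\delta_K=1$ otherwise. If $K=\{x\}$ or $K$ is a node, then $q_K-1=\delta_K$. If $K$ is a subcurve, then
\[
q_K-1=\delta_K+\sum_{v\subset K}(\val(v)-2).
\]
Summing gives $f+c\leq1+\kappa(s)+b(C)$, as required.

Let $g=1$. If there is a non-free component, then $C$ is a cycle and $c$ is the number of non-free components, so $f+c=\kappa(s)$. Otherwise $c=1$ and $f=\kappa(s)\geq1$. The free zeros must then satisfy $\cO_C(\operatorname{div}s)\cong L$, which leaves finitely many positions for one of them when the others are fixed. So the dimension is again at most $\kappa(s)$. This proves (1).

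In (2), $C$ is a chain with $x_1$ and $x_2$ at opposite ends, so $b(C)=0$. Repeat the count, treating the component $K$ of $Z(s)$ through $x_1$ as non-free. Since $s\neq0$ we have $x_2\notin K$ and $q_K=1$. So $K$ contributes $1$ to $\kappa(s)$ and $0$ to $f+c$, and the bound improves by one.
\end{proof}

\subsection{Localisation}

Let $U=\fV$ if $g=0$. If $g=1$, let $U$ be the complement of the zero section. That section has codimension $d>d-k$, so it suffices to prove Theorem \ref{thm:chern} on $U$.

The universal curve is flat over the integral stack $U$, and $s$ is non-zero on its generic fibre. So $Z=Z(s)+\epsilon x$ is an effective Cartier divisor on the universal curve. It is not finite over $U$ in general. Consider the algebra $\cA=\pi_*\cO_Z$. Let $I_0=\cA$ if $\epsilon=0$, and let $I_0$ be the kernel of evaluation at $x$ if $\epsilon=1$.

\begin{lemma}\label{lem:algebra}
The sheaves $\cA$ and $I_0$ are locally free of ranks $d+\epsilon$ and $d$, and $c(I_0^\vee)=c(\Xi)$. The points of a geometric fibre of $\Spec\cA\to U$ correspond to the connected components of the fibre of $Z$.
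\end{lemma}

\begin{proof}
The line bundle $L^\vee(-\epsilon x)$ has no sections on any fibre, so its first derived pushforward $R$ is locally free of rank $d+\epsilon+g-1$. Pushing forward $0\to L^\vee(-\epsilon x)\to\cO\to\cO_Z\to0$ gives an exact sequence
\[
0\to\cO_U\to\cA\to R\to\EE^\vee .
\]
The last map is surjective. This is trivial in genus zero. In genus one the map is fibrewise dual to $s\colon H^0(\omega_C)\to H^0(L\otimes\omega_C)$, which is injective because $\omega_C\cong\cO_C$ and $s\neq0$. Since $R-\EE^\vee=\Xi^\vee$, the first statement follows. The second holds because $Z\to\Spec\cA\to U$ is the Stein factorisation.
\end{proof}

In the full flag bundle of $I_0$, consider the closed substack of flags
\[
I_0\supset I_1\supset\dots\supset I_d=0
\]
which consist of ideals of $\cA$. Over $\fS$ we have $\Spec\cA=Z$. Such a flag then amounts to an ordering $y_1,\dots,y_d$ of the zeros of $s$, with $I_j$ the ideal of $\epsilon x+y_1+\dots+y_j$. So the part over $\fS$ is $\fC^d$. Let $U'$ be its closure. It is integral, and $\rho\colon U'\to U$ is projective, surjective and generically finite of degree $d!$.

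On $U'$, the algebra $\cA$ acts on the line bundle $N_j=I_{j-1}/I_j$ through an algebra homomorphism $\chi_j\colon\cA\to\cO_{U'}$. This kills $I_j$, so it induces a map $N_j\to\cO_{U'}$. Let $B_j$ be its zero scheme. Over $\fS$,
\begin{equation}\label{eq:Bj}
B_j=\epsilon\,\{y_j=x\}+\sum_{l<j}\{y_j=y_l\}.
\end{equation}
In particular $B_j$ is an effective Cartier divisor on $U'$, and $\cO(B_j)=N_j^\vee$.

\begin{lemma}\label{lem:support}
We have $\rho^{-1}(Y_k)=\bigcup_{|J|=d-k}\bigcap_{j\in J}B_j$, where $J\subset\{1,\dots,d\}$. The set $Y_k$ is closed, and it contains $T_\alpha$ whenever $\alpha$ has type $\sigma$ and $\ell(\mu)=k$.
\end{lemma}

\begin{proof}
At a geometric point of $U'$, the support of $\cA/I_j$ is the support of $\cA/I_{j-1}$ together with the point $\chi_j$. This point is new exactly when $\chi_j(I_{j-1})\neq0$, that is, away from $B_j$. By Lemma \ref{lem:algebra}, $\kappa(s)$ is therefore the number of the $B_j$ which do not contain the given point. This proves the equality. Since $\rho$ is proper and surjective, $Y_k\cap U$ is closed in $U$. As $Y_k$ contains $\fV\setminus U$, it is closed. It contains $T_\alpha\cap\fS$, and hence $T_\alpha$.
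\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chern}]
By Lemma \ref{lem:algebra} and the Whitney formula,
\begin{equation}\label{eq:whitney}
c_{d-k}(\Xi)\cap[U]=\frac1{d!}\,\rho_*\sum_{|J|=d-k}\ \prod_{j\in J}B_j\cdot[U'].
\end{equation}
By Lemma \ref{lem:support}, intersecting with supports defines the right side as a class on $Y_k\cap U$. Its dimension is $\dim\fP+k+1-g$. By Lemma \ref{lem:dim} and \eqref{eq:be}, the part of $Y_k$ over nodal curves has smaller dimension. So does the zero section. The class is thus determined by its restriction to $Y_k\cap\fS$, where we can use \eqref{eq:Bj}.

A monomial in the expansion chooses, for each $j\in J$, a parent among the earlier indices, or $x$ if $\epsilon=1$. These choices form a forest. The chosen diagonals meet transversely along the polydiagonal whose blocks are the trees of the forest, and exactly $k$ blocks do not contain $x$. A block with $m$ elements carries $(m-1)!$ such trees.

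Suppose the blocks not containing $x$ have sizes $\mu$, and put $a=d-|\mu|$. The number of monomials of this shape is
\[
\frac{d!}{a!\,\prod_l\mu_l!\;|\Aut\mu|}\cdot a!\prod_l(\mu_l-1)!=\frac{d!}{z(\mu)} .
\]
Each of their polydiagonals maps to $\fS$ by \eqref{eq:param}, and so pushes forward to $\Theta_\alpha|_\fS$. Substituting in \eqref{eq:whitney} proves the theorem.
\end{proof}

\section{Local/logarithmic correspondence}

\subsection{Smooth divisor}

Let $r=1$. Applying $\nu^!$ to Theorem \ref{thm:chern} and using \eqref{eq:lhs}, \eqref{eq:nu} and Lemma \ref{lem:push} proves \eqref{star} when $g=0$ or $(g,n)=(1,0)$.

\begin{remark}
For $(g,n)=(1,0)$ we have $\omega=\pi^*\EE$. The remainder of $e_t(\mathbf R^1\pi_*L^\vee)$ on division by $e_t(\EE^\vee)=t-\lambda_1$ is therefore $(-1)^dc_d(\pi_*L)$. Setting $t=0$ gives
\[
(-1)^d[\cQ_{1,0}(\cO_X(-D),\beta)]^{\vir}=\frac{\lambda_1}{d}\cap F_*[\cQ^{\log}_{1,\alpha_{\max}}(X|D,\beta)]^{\vir}+c_d(\pi_*L)\cap[\cQ]^{\vir}.
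\]
This has the shape of the genus one formula of \cite{BFGW}, with a single correction coming from curves inside $D$.
\end{remark}

We now compute the individual classes $\Theta_\alpha$ for $(g,n)=(0,2)$. Write $\Delta_e\subset\fP$ for the divisor of nodes having degree $e$ on the side of $x_1$, and define $h_m\in A^1(\fP)$ as in the introduction, with $h_0=c_1(x_1^*L)$.

\begin{proposition}\label{prop:closed}
Let $(g,n)=(0,2)$, $r=1$, $\alpha=(a,a'\,|\,\mu)$ and $k=\ell(\mu)$. The fibres of $T_\alpha\to\fP$ have dimension at most $k+1$, and
\begin{equation}\label{eq:closed}
\Theta_\alpha=\prod_l\mu_l\sum_{\tau\in S_k}\ \prod_{m\in\{0,\dots,d\}\setminus S(\tau)}h_m,\qquad S(\tau)=\{a+\mu_{\tau(1)}+\dots+\mu_{\tau(p)}:0\le p\le k\}.
\end{equation}
\end{proposition}

\begin{proof}
We first filter $E$. Let $\Gamma_e$ be the divisor on the universal curve swept out by the $x_1$-sides of the nodes in $\Delta_e$. For $0\leq m\leq d$ put
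\[
L^{(m)}=L\Big(-mx_1-\sum_{e<m}(m-e)\Gamma_e\Big).
\]
Then $c_1(x_1^*L^{(m)})=h_m$. On the $x_1$-side of a node in $\Delta_e$, the degree of $L^{(m)}$ is $\max(e-m,0)$. So $L^{(m)}$ has non-negative degree on every component. Hence $E^{(m)}=\pi_*L^{(m)}$ is a bundle of rank $d-m+1$, and it surjects onto $x_1^*L^{(m)}$.

The map $E^{(m+1)}\to E^{(m)}$ is injective on fibres. Indeed, a section in the kernel vanishes on the $x_2$-side of some node in $\Delta_e$ with $e\leq m$, and $L^{(m+1)}$ is trivial on the other side. Comparing ranks, the $E^{(m)}$ filter $E$ by subbundles with quotients $x_1^*L^{(m)}$. In particular the zero section has class $\prod_{m=0}^dh_m$.

The subbundle $E^{(a)}$ is closed, so it contains $T_\alpha$. Let $s'$ be the resulting section of $L^{(a)}$ over $T_\alpha$. If $a=d$ then $T_\alpha=E^{(d)}$ and the proposition follows, so let $a<d$. Generically $s'$ has contact datum $(0,a'\,|\,\mu)$. By Lemma \ref{lem:support}, applied to $L^{(a)}$ with $x=x_2$, we have $\kappa(s')\leq k$ on all of $T_\alpha$. Lemma \ref{lem:dim}(1) gives the bound on the fibres.

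The class $h_a\cdot[T_\alpha]$ is represented by the divisor of $s'(x_1)$ on $T_\alpha$, which has dimension $\dim\fP+k$. By Lemma \ref{lem:dim}(2), no component of this divisor lies over the nodal locus. If $k=0$, then over smooth curves $T_\alpha$ is a line subbundle and $s'(x_1)$ cuts out its zero section. If $k\geq1$, every component meets $\fS$, and the pullback of the divisor along \eqref{eq:param} is $\sum_l\mu_l\{y_l=x_1\}$. Hence
\[
h_a\,\Theta_{(a,a'|\emptyset)}=\prod_{m=0}^dh_m,\qquad h_a\,\Theta_{(a,a'|\mu)}=\sum_{l=1}^k\mu_l\,\Theta_{(a+\mu_l,a'|\mu\setminus\mu_l)}\quad(k\geq1).
\]
The right side of \eqref{eq:closed} satisfies the same relations.

Finally, $\fP=\fP'\times B\GG_m$, where $\fP'$ parametrises line bundles trivialised at $x_1$. So $A^*(\fV)=A^*(\fP')[h_0]$. The class $h_a$ is monic in $h_0$, hence not a zero divisor, and \eqref{eq:closed} follows by induction on $k$.
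\end{proof}

\begin{remark}\label{rem:roots}
Substituting \eqref{eq:closed} in Theorem \ref{thm:chern} with $\epsilon=0$ gives $c(\mathbf R^1\pi_*L^\vee)=\prod_{m=1}^{d-1}(1-h_m)$.
\end{remark}

\subsection{Simple normal crossings divisors}

Let $r$ be arbitrary, with $g=0$ or $(g,n)=(1,0)$. Forgetting all the pairs except $(L_i,s_i)$ is a smooth morphism from $\fV$ to the corresponding stack of rank one. We write $T_{\alpha_i}$ and $\Theta_{\alpha_i}$ also for the pullbacks to $\fV$. Let $b_i(C)$ be the number $b(C)$ formed with $\epsilon_i$ and $x_{\sigma(i)}$.

\begin{lemma}\label{lem:interior}
Over the locus of smooth curves, the $T_{\alpha_i}$ meet properly and their intersection cycle is $[T_\alpha]$. If $\alpha$ has type $\sigma$, then over the stratum of $\fP$ containing a nodal curve $C$, the intersection $\bigcap_iT_{\alpha_i}$ has dimension at most
\[
\dim T_\alpha-e(C)+\sum_ib_i(C).
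\]
\end{lemma}

\begin{proof}
We have $\dim T_\alpha=\dim\fP+\sum_i(\ell(\mu^i)+1-g)$. The fibre of $\bigcap_i T_{\alpha_i}$ over a point of $\fP$ is the product of the rank one fibres. So the second statement follows from Lemmas \ref{lem:dim} and \ref{lem:support}.

Over smooth curves the same estimate shows that the part where some $s_i=0$ has dimension less than $\dim T_\alpha$, because $\ell(\mu^i)+1-g\geq1$. On $\fS$, each $T_{\alpha_i}$ is pulled back from its own factor $\operatorname{Sym}^{d_i}\fC$, and the intersection is $T_\alpha\cap\fS$ as a set. Where the light points and markings are distinct, each $T_{\alpha_i}$ is smooth over the stack of smooth pointed curves. So the intersection is generically transverse.
\end{proof}

\begin{proposition}[Rank reduction]\label{prop:rank}
We have $\Theta_\alpha=\prod_i\Theta_{\alpha_i}$ in cases (i)--(iii) of Theorem \ref{B}, for every $\alpha$ of type $\sigma$. If $(g,n)=(0,2)$, the same holds for every $\alpha$.
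\end{proposition}

\begin{proof}
By Lemma \ref{lem:interior}, it suffices to show that the part of $\bigcap_iT_{\alpha_i}$ over nodal curves has dimension less than $\dim T_\alpha$. For $(g,n)=(0,2)$ this follows from the bound in Proposition \ref{prop:closed}. In the remaining cases we check that $\sum_ib_i(C)<e(C)$ for nodal $C$. For $(g,n)=(1,0)$ all the $b_i$ vanish, and for $r=1$ this is \eqref{eq:be}.

Consider case (iii). Every leaf carries a marking, so there are two or three leaves, and we apply \eqref{eq:b}. With three leaves, all the markings lie on leaves, so $b_1=b_2=1$, while $e(C)\geq3$. With two leaves, at most one marking lies off the leaves, and at most one divisor uses it. So $b_1+b_2\leq1$, and equality requires $e(C)\geq2$.
\end{proof}

\begin{theorem}\label{thm:holds}
The identity \eqref{star} holds in cases (i)--(iii) of Theorem \ref{B}.
\end{theorem}

\begin{proof}
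Theorem \ref{thm:chern} and Proposition \ref{prop:rank} give, for $1-\epsilon_i\leq k_i\leq d_i$,
\[
\prod_{i=1}^rc_{d_i-k_i}(\Xi_i)\cap[\fV]=\sum_{\substack{\alpha\text{ of type }\sigma\\ \ell(\mu^i)=k_i}}\frac{\Theta_\alpha}{\prod_iz(\mu^i)} .
\]
Apply $\nu^!$, which commutes with Chern classes, and use \eqref{eq:nu} and Lemma \ref{lem:push}. Substituting the result in \eqref{eq:lhs} gives \eqref{star}.
\end{proof}

\begin{theorem}\label{thm:closed}
The formula of Theorem \ref{C} holds.
\end{theorem}

\begin{proof}
Each set $S(\tau)$ occurs $|\Aut\mu|$ times in \eqref{eq:closed}. Now combine Propositions \ref{prop:closed} and \ref{prop:rank} and apply $\nu^!$.
\end{proof}

\subsection{Counterexamples}\label{sec:counter}

Let $g,n,r,\sigma$ be arbitrary and $\alpha=\alpha_{\max}$, so that $\Theta_\alpha=[T_\alpha]$. Take $X=(\PP^N)^r$ with its toric presentation, and let $D_i$ be the pullback of a hyperplane from the $i$th factor.

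\begin{theorem}\label{thm:fails}
Outside cases (i)--(iii) of Theorem \ref{B}, there is a degree $(d_1,\dots,d_r)$ for which the constant term of \eqref{star} fails whenever $N\geq\sum_id_i$.
\end{theorem}

We first move the question to $\fV$. Let $\fP^\circ\subset\fP$ be the open substack on which each $L_i$ has vanishing $H^1$ and is generated by global sections at the nodes and markings, and on which $\omega_C(\sum x_j)\otimes\bigotimes_iL_i$ is ample. Let $\fV^\circ$ and $\cQ^\circ$ be its preimages.

\begin{lemma}\label{lem:detect}
Suppose $d_i\geq g$ for all $i$ and $N\geq\sum_id_i$. If the constant term of \eqref{star} holds for $X$, then
\begin{equation}\label{eq:test}
[T_\alpha]=\prod_{i=1}^rd_i^{1-\epsilon_i}\,c_{d_i+\epsilon_i-1}(\Xi_i)\qquad\text{in }A^*(\fV^\circ).
\end{equation}
\end{lemma}

\begin{proof}
A quasimap consists of $N+1$ sections of each $L_i$, so $\cQ^\circ$ is open in the vector bundle $\bigoplus_iE_i^{\oplus N}$ over $\fV^\circ$. On the complement, the $N+1$ sections of some $L_i$ all vanish at a node, at a marking, or identically. So the complement has codimension at least $N+1$. On $\cQ^\circ$ the map $\nu^!$ is flat pullback, and by homotopy invariance and excision it is injective in codimension at most $N$. By \eqref{eq:lhs} and Lemma \ref{lem:push}, the pullback of \eqref{eq:test} is, up to a non-zero scalar, the constant term of \eqref{star} restricted to $\cQ^\circ$.
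\end{proof}

Theorem \ref{thm:fails} now follows from the next three propositions.

\begin{proposition}
If $g=0$ and none of (i)--(iii) holds, then \eqref{eq:test} fails in some degree.
\end{proposition}

\begin{proof}
We have $n\geq3$ and $r\geq2$. Choose $I\subset\{1,\dots,r\}$ and $J\subset\{1,\dots,n\}$ in one of two ways.
\begin{enumerate}[(a)]
\item Suppose $n\geq4$, or $n=3$ and two divisors use the same marking. Then we can take $|I|=2$ and $J$ disjoint from $\sigma(I)$, with $|J|=4-\sum_{i\in I}\epsilon_i$.
\item Otherwise $n=3$, $r\geq3$ and no two divisors use the same marking. Take $|I|=3$ and $J=\{1,2,3\}$.
\end{enumerate}
For $i\in I$ put $J_i=J\setminus\{\sigma(i)\}$. For $i\notin I$ let $J_i$ consist of one element of $J\setminus\{\sigma(i)\}$. Set $d_i=|J_i|$. In both cases the $J_i$ cover $J$, we have $d_i\geq2$ for $i\in I$, and
\begin{equation}\label{eq:count}
\sum_{i\in I}(d_i+\epsilon_i-1)=|I|+|J|.
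\end{equation}
By Theorem \ref{thm:chern}, the right side of \eqref{eq:test} is $\prod_i[T_{\alpha_i}]$. We compute this product on a chart.

Let $B$ be the space of $n$ distinct points $p_j\in\AAA^1\subset\PP^1$. Let $z$ be the coordinate on $\AAA^1$ and $\tau_j$ the coordinates on $\AAA^J$. Blow up $\PP^1\times B\times\AAA^J$ along the loci $\{z=p_j,\ \tau_j=0\}$ for $j\in J$. Mark the strict transforms $x_j$ of $\{z=p_j\}$, and put $L_i=\cO(\sum_{j\in J_i}x_j)$. Where $e$ of the $\tau_j$ vanish, the curve is a central component with $e$ one-pointed tails. The family is versal, so $B\times\AAA^J\to\fP^\circ$ is smooth. The sections of $L_i$ are the rational functions
\[
s_i=\xi_i+\sum_{j\in J_i}\frac{\tau_j\eta_{ij}}{z-p_j}.
\]
So $\fV$ pulls back to $B\times V$, where $V$ is the vector space with coordinates $\tau_j,\xi_i,\eta_{ij}$. The map to $\fV^\circ$ factors through the quotient by the torus $\GG_m^J\times\GG_m^r$ which scales the $\tau_j$ and the $L_i$.

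Let $\Lambda_i\subset B\times\AAA^{1+d_i}$ be the locus where $\xi+\sum_{j\in J_i}\zeta_j/(z-p_j)$, as a section of $\cO_{\PP^1}(\sum_{j\in J_i}p_j)$, is zero or vanishes at a single point, this point being $p_{\sigma(i)}$ if $\epsilon_i=1$. It is irreducible. Since $\sigma(i)\notin J_i$, all the $\zeta_j$ are non-zero at its general point. Let $\phi_i\colon B\times V\to B\times\AAA^{1+d_i}$ be given by $\xi=\xi_i$ and $\zeta_j=\tau_j\eta_{ij}$. This map is flat, so $\phi_i^{-1}(\Lambda_i)$ is the closure of its part where all $\tau_j\neq0$. Hence it is the preimage of $T_{\alpha_i}$.

A non-zero constant, viewed as a section, vanishes exactly at the $p_j$ with $j\in J_i$. Therefore the part of $\bigcap_iT_{\alpha_i}$ over $\tau=0$ is
\[
R=\{\tau=0,\ \xi_i=0\text{ whenever }i\in I\text{ or }\epsilon_i=1\}.
\]
By \eqref{eq:count}, $R$ has the same codimension as $T_\alpha$.

Suppose exactly $e$ of the $\tau_j$ vanish, with $0<e<|J|$. For $i\notin I$, the locus $T_{\alpha_i}$ either is everything or expresses $\xi_i$ in terms of the other coordinates. So its fibre dimension is constant, and only the indices $i\in I$ enter the bound of Lemma \ref{lem:interior}. If $e=1$, all the $b_i$ vanish. If $e\geq2$, then $\sum_{i\in I}b_i=2e-|J|$ in case (a), and $\sum_{i\in I}b_i\leq1$ in case (b). The sum is always less than $e$, so these strata contain no component of the intersection.

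The intersection is thus proper, and $\prod_i[T_{\alpha_i}]-[T_\alpha]$ pulls back to a positive multiple of $[R]$. The equivariant Chow ring of $B\times V$ is a polynomial ring, and $[R]$ is a product of non-zero weights. So \eqref{eq:test} fails.
\end{proof}

\begin{proposition}
If $g\geq2$, or if $g=1$ and some $\epsilon_i=1$, then \eqref{eq:test} fails for $d_1=\dots=d_r=2g$.
\end{proposition}

\begin{proof}
Take a smooth pointed curve $C$ with general line bundles $L_i$. This is a point of $\fP^\circ$. Over smooth curves, $T_\alpha$ lies above the closed locus where each $L_i$ is isomorphic to $\cO_C(d_iy)$ for some $y$, with $y=x_{\sigma(i)}$ if $\epsilon_i=1$. By hypothesis our point is outside this locus.

Restrict \eqref{eq:test} to the copy of $B\GG_m^r$ at this point, with all $s_i=0$. The left side becomes zero. The Hodge bundle becomes trivial, and $\pi_*(L_i\otimes\omega(\epsilon_ix_{\sigma(i)}))$ becomes $d_i+\epsilon_i+g-1$ copies of the $i$th standard character. So the right side is a non-zero monomial.
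\end{proof}

\begin{proposition}
If $g=1$, $n\geq1$ and $\sigma=0$, then \eqref{eq:test} fails in degree $(3,1,\dots,1)$.
\end{proposition}

\begin{proof}
The divisors of degree one impose no condition, so \eqref{eq:test} reads $[T]=3c_2(\Xi_1)$ on the total space of $E_1$ over $\fP^\circ$. Here $T$ is the closure of the locus of sections with a triple zero on a smooth curve. It is irreducible, with one-dimensional generic fibre.

Consider the boundary divisor of curves $C_0\cup C_1$, where $C_1$ is rational and carries only the marking $x_1$, with $\deg L_1|_{C_1}=2$ and $\deg L_i|_{C_1}=0$ for $i\geq2$. Its general point lies in $\fP^\circ$. Since $T$ is irreducible and this is a divisor, the fibre of $T$ over that point has dimension at most one.

A torus $\GG_m^2$ acts at this point. One factor scales $L_1$ with weight $h$. The other rotates $C_1$, acts with weight $w$ on its coordinate at the node, and acts trivially over $C_0$. The weights of $H^0(C,L_1)$ are $h,h+w,h+2w$. These are pairwise independent, so the fibre of $T$ lies in the union of the three coordinate axes. Hence $[T]$ restricts to a non-negative combination of the linearly independent classes
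\[
(h+w)(h+2w),\qquad h(h+2w),\qquad h(h+w).
\]
On the other hand $\EE$ has weight zero, and the sequence
\[
0\to H^0(C_1,L_1\otimes\omega_{C_1})\to H^0(C,L_1\otimes\omega_C)\to H^0(C_0,L_1\otimes\omega_C|_{C_0})\to0
\]
shows that the middle term has weights $h+w,h,h$. So $c_2(\Xi_1)$ restricts to
\[
3h^2+2hw=4\,h(h+w)-h(h+2w),
\]
which has a negative coefficient.
\end{proof}

\end{document}
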